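\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\bA{\mathbb{A}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fb{\mathfrak{b}}
\def\wt{\widetilde}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Counting opers with prescribed monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By degenerating connections to Higgs fields, we compute the number of ways in which a general flat $G$-bundle on a curve can be presented as an oper with moving apparent singularities of prescribed exponents. The answer is a product of Dynkin indices of representations of the Langlands dual group, multiplied by an explicit constant. It holds for every simple group, on every curve, and for connections with poles of any order. For $G=PGL_{r+1}$ and singularities of the simplest kind, it reduces to the classical count $(r+1)^g$ of maximal line subbundles.
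\end{abstract}

\maketitle

\section{Introduction}

A linear differential equation on a curve has too few coefficients to realize a general monodromy representation, unless it is allowed \emph{apparent singularities}, around which its solutions have no monodromy. This observation goes back to Poincar\'e \cite{Po}. Ohtsuki \cite{Oh} showed that, for irreducible monodromy, the number of such points suggested by a parameter count is enough. For equations of order $r+1$ on a compact curve of genus $g\geq 2$, with monodromy taken projectively, this number is $r(r+2)(g-1)$, and one expects finitely many equations with given monodromy. When all apparent singularities are of the simplest kind, an equation amounts to a line subbundle of maximal degree in the associated flat bundle, and there are
$$(r+1)^g$$
of these, see \cite{OT,Ox}.

We solve this enumerative form of the Riemann--Hilbert problem when the exponents at the apparent singularities are arbitrary, and when $PGL_{r+1}$ is replaced by any simple group. Scalar equations are then replaced by opers \cite{DS,BD1}.

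Let $C$ be a smooth projective complex curve of genus $g$ and $D\geq 0$ a divisor on it, not necessarily reduced. We set $M:=\omega_C(D)$ and assume that
$$\delta:=\deg M>0.$$
Let $G$ be a simple adjoint group of rank $r$, with Borel subgroup $B$, maximal torus $T$, Lie algebras $\fg\supset\fb\supset\fh$, Weyl group $W$, roots $\Phi$ and simple roots $\alpha_1,\ldots,\alpha_r$. We choose nonzero vectors $f_i\in\fg_{-\alpha_i}$. We write $\Lambda$ for the coweight lattice, $Q^\vee\subseteq\Lambda$ for the coroot lattice and $\rho$ for the half-sum of the positive coroots. Topological types of $G$-bundles on $C$ are indexed by $\Lambda/Q^\vee=\pi_1(G)$, whose order we denote by $z$.

Let $(E,\nabla)$ be a $G$-bundle with a connection having poles bounded by $D$. An \emph{oper structure} on it is a reduction $E_B$ to $B$ such that, in a local trivialization of $E_B$ and for a local generator $\partial$ of $M^{-1}\subseteq T_C$,
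\begin{equation}\label{eq:oper}
\nabla_\partial=\partial+\sum_{i=1}^r\varphi_if_i+u,\qquad u\in\fb\otimes\cO_C,\quad 0\neq\varphi_i\in\cO_C.
\end{equation}
Its \emph{type} at a point $x$ is the dominant coweight $\lambda$ with $\alpha_i(\lambda)=\mathrm{ord}_x(\varphi_i)$ for all $i$. The points of nonzero type are the apparent singularities. Set
\begin{equation}\label{eq:N}
N:=r(g-1)+|\Phi^+|\,\delta=(g-1)\dim G+\deg D\cdot\dim G/B.
\end{equation}
Having fixed nonzero dominant coweights $\lambda_1,\ldots,\lambda_N$, we consider oper structures of type $\lambda_j$ at $x_j$ and of type $0$ elsewhere, where $x_1,\ldots,x_N$ are distinct \emph{unassigned} points of $C\setminus D$. Taking the degrees of the $\varphi_i$ shows that $E$ must have topological type
$$\gamma:=[\delta\rho-\lambda_1-\cdots-\lambda_N]\in\pi_1(G).$$
Connections of type $\gamma$ form an irreducible family. We denote by $L(\lambda_1,\ldots,\lambda_N)$ the number of such tuples $(x_1,\ldots,x_N,E_B)$ on a general one. It is the degree of the map sending an oper to its underlying connection.

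For $G=PGL_{r+1}$ and $D=0$, the answer can be phrased in terms of projective curves. To a vanishing sequence $a=(0=a_0<\cdots<a_r)$ we attach its weight $\sum_i(a_i-i)$ and the number
$$I(a):=\frac{1}{r(r+1)(r+2)}\cdot\prod_{i<k}\frac{a_k-a_i}{k-i}\cdot\sum_{i<k}\Bigl((a_k-a_i)^2-(k-i)^2\Bigr).$$

\begin{thm}\label{thm_linear}
Let $g\geq2$ and $N=r(r+2)(g-1)$. Fix vanishing sequences $a^1,\ldots,a^N$ of positive weight, whose total weight is divisible by $r+1$. Let $\varrho\colon\pi_1(C)\to SL_{r+1}(\bC)$ be a representation lying outside a certain proper analytic subset of the character variety. Consider distinct points $x_1,\ldots,x_N\in C$, together with a $\varrho$-equivariant holomorphic map from the universal cover of $C$ to $\bP^r$ which has vanishing sequence $a^j$ over $x_j$ and no other ramification. The number of such data is
$$N!\cdot(r+1)^g\cdot\prod_{j=1}^NI(a^j).$$
\end{thm}

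When $r=1$, these maps are the developing maps of branched projective structures on $C$. If the local degrees at the $3g-3$ labelled branch points are $e_1,\ldots,e_{3g-3}$, their number is
$$(3g-3)!\cdot2^g\cdot\prod_{j=1}^{3g-3}\frac{e_j^3-e_j}{6}.$$

In general, a dominant coweight $\lambda$ is the highest weight of an irreducible representation $V_\lambda$ of the Langlands dual Lie algebra. We normalize the invariant form on $\fg$ so that the long coroots have square length $2$. The \emph{Dynkin index} of $V_\lambda$ is the positive integer
$$I(\lambda):=\frac{(\lambda,\lambda+2\rho)\cdot\dim V_\lambda}{\dim\fg}.$$
Let $\ell\in\{1,2,3\}$ be the ratio of the square lengths of long and short roots. Let $N'$ be the part of \eqref{eq:N} that comes from long roots:
$$N':=(g-1)\cdot\#\{\text{long simple roots}\}+\delta\cdot\#\{\text{long positive roots}\}.$$
The general formula reads as follows.

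\begin{thm}\label{thm_main}
For every $C$, $D$ and $G$ as above, and for all nonzero dominant coweights $\lambda_1,\ldots,\lambda_N$,
$$L(\lambda_1,\ldots,\lambda_N)=N!\cdot z^g\cdot\ell^{N'}\cdot\prod_{j=1}^NI(\lambda_j).$$
\end{thm}

The solutions are counted without multiplicities, and the curve need not be general. Since the right-hand side is positive, the topological type is the only obstruction to prescribing the exponents. For example, a general $E_8$-local system on a compact curve of genus $g\geq2$ has exactly $60^{248(g-1)}$ oper structures with $248(g-1)$ unlabelled apparent singularities of adjoint type. Further values are listed in \S\ref{sec_values}.

One may also impose apparent singularities at assigned points. Each of them contributes a dimension rather than an index.

\begin{thm}\label{thm_fixed}
Fix distinct points $q_1,\ldots,q_s\in C\setminus D$ and dominant coweights $\nu_1,\ldots,\nu_s$. On a general connection of topological type $[\delta\rho-\sum\lambda_j-\sum\nu_i]$, consider the oper structures of type $\nu_i$ at $q_i$, of type $\lambda_j$ at further unassigned labelled points $x_j\in C\setminus D$, and of type $0$ elsewhere. Their number is
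$$L(\lambda_1,\ldots,\lambda_N)\cdot\prod_{i=1}^s\dim V_{\nu_i}.$$
\end{thm}

We prove these results by letting the connection degenerate to a Higgs field. In \S\ref{sec_reduction} we show that no solution is lost in the limit, and that each one becomes a Hecke modification of the Hitchin section at $N$ points. A single modification can be the limit of several opers, and this has to be accounted for. It turns out that only the second moment of the resulting multiplicities matters. We compute it in \S\ref{sec_count} from the invariance of the local equations under changes of coordinate. What remains is an intersection number on the Hitchin fibre. Theorem \ref{thm_fixed} is proved in \S\ref{sec_variants}.

\vskip 4pt

\noindent{\bf Relation to other work.}
Arinkin \cite{Ar} proved that every irreducible connection has an oper structure with some number of apparent singularities. The idea of studying oper structures through the Higgs limit is taken from his paper. Our main local input is a theorem of Feigin--Frenkel--Rybnikov \cite{FFR}. Their work, like that of Eremenko--Tarasov \cite{ET}, counts equations whose apparent singularities are at assigned points, with no condition on the global monodromy.

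In type $A$, apparent singularities serve as Darboux coordinates \cite{DM}. Their relation to Hecke modifications of the Hitchin section is developed in \cite{DT,DDX,CX}, see also \cite{HH}. Hecke modifications on cameral curves, and the lattices of the associated Prym varieties, are studied by Donagi--Pantev \cite{DP}; for polarizations of such Prym varieties see also \cite{LP}.

To our knowledge, $L(\lambda_1,\ldots,\lambda_N)$ had not been computed for arbitrary exponents even when $G=PGL_2$, nor for the simplest exponents when $G$ is arbitrary. For trivial monodromy one is led instead to linear series with moving ramification \cite{FT,Li}. The trivial connection is not general, and our results do not apply to it.

\section{Reduction to Higgs bundles}\label{sec_reduction}

We complete $f:=\sum f_i$ to an $\mathfrak{sl}_2$-triple $(e,2\rho,f)$. We choose a basis $e_1,\ldots,e_r$ of the centralizer of $e$ with $[\rho,e_k]=(d_k-1)e_k$, where $d_1=2$ and $(e_1,f)=1$. Let $F_1,\ldots,F_r$ be the invariant polynomials with $F_k(f+\sum v_le_l)=v_k$. Then $\deg F_k=d_k$ and $F_1(y)=(y,y)/2$. We recall that $\sum(2d_k-1)=\dim\fg$.

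An \emph{$\hbar$-connection} with poles bounded by $D$ is given locally by an operator $\hbar\partial+a$, where $a\in\fg\otimes\cO_C$. A gauge transformation $h$ acts by $a\mapsto\Ad(h)a-\hbar(\partial h)h^{-1}$. Oper structures are defined as in \eqref{eq:oper}. For $\hbar=0$ we obtain $M$-valued Higgs fields.

\subsection{Hitchin fibres}\label{sec_hitchin}
The \emph{characteristic} of a Higgs field $\psi$ is the point $(F_k(\psi))_k$ of
$$A:=\bigoplus_{k=1}^rH^0(C,M^{d_k}).$$
Since $d_k\delta\geq2g$, the bundles $M^{d_k}$ are nonspecial and globally generated. In particular, $\dim A+N=\delta\dim G$. The \emph{Hitchin section} over $b\in A$ is the Higgs field $f+\sum b_ke_k$ on the bundle induced from $M$ by $\rho$.

By Bertini's theorem, a general $b$ meets the discriminant transversally. Its cameral cover $\pi\colon\wt C\to C$, which is the Galois $W$-cover of eigenvalues, is then smooth. It is connected, because $\pi_*\cO_{\wt C}$ is the sum of $\cO_C$ and negative powers of $M$. The monodromy at a branch point $x$ is the reflection in a root $\alpha_x$, and each $W$-orbit $\Phi_0\subseteq\Phi$ accounts for $\delta|\Phi_0|$ branch points. Let $j\colon U\to C$ be the complement of the branch points. We regard $\Lambda$ as a local system on $U$.

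For such $b$, we use the following description of the Hitchin fibre, see \cite{Fa,DG} and \cite[\S\S2.4, 4.7]{Ng}. Let $J$ be the centralizer of the Hitchin section. It is the open subgroup of $(\pi_*T)^W$ consisting of the sections which are killed by each root $\alpha$ at the fixed points of the reflection $s_\alpha$. Its fibres are connected, as $G$ is adjoint, and $\Lie J=\bigoplus M^{1-d_k}$. Twisting the Hitchin section is an equivalence between $J$-torsors and Higgs bundles of characteristic $b$.

It follows that $H^0(C,J)=1$, so these Higgs bundles have no automorphisms. Set $P:=H^1(C,J)$ and $\Gamma:=H^1(C,j_*\Lambda)$. The exponential sequence $0\to j_*\Lambda\to\Lie J\to J\to0$ gives
\begin{equation}\label{eq:exp}
0\longrightarrow\Gamma\longrightarrow H^1(C,\Lie J)\longrightarrow P\longrightarrow H^2(C,j_*\Lambda)=\Lambda/Q^\vee\longrightarrow0.
\end{equation}
Thus $\Gamma$ is a lattice of rank $2N$, and each component of $P$ is an abelian variety of dimension $N$ with first homology $\Gamma$.

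Let $x\in U$, let $t$ be a coordinate at $x$, and let $\mu$ be a cocharacter of the torus $J_x$. The \emph{modification by $\mu$ at $x$} is the twist by the torsor with gluing function $\mu(t)$. It shifts the topological type by the class of $\mu$. Hence the $z$ components of $P$ correspond bijectively to the topological types. A point of $\wt C$ above $x$ identifies $J_x$ with $T$. Every $\mu\in\Lambda$ therefore defines an \emph{Abel--Prym map}
$$a_\mu\colon\wt C\longrightarrow P,$$
first over $U$, and then everywhere because $P$ is projective.

\begin{lem}\label{lem_field}
Let $\Omega\supseteq\bC$ be an algebraically closed field, and let $b\in A(\Omega)$ be transversal to the discriminant. Suppose that a Higgs bundle over $\Omega$ is isomorphic to the Hitchin section over $b$ away from a finite set $S\subset C(\Omega)$. Then it is defined over the algebraic closure of $\bC(b,S)$.
\end{lem}

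\begin{proof}
The corresponding torsor is trivial away from $S$. It is therefore glued from elements of the groups $J\bigl(\Omega(\!(t)\!)\bigr)/J\bigl(\Omega[[t]]\bigr)$ at the points of $S$. Such a group maps to $\Lambda$ by the valuation on $\wt C$, with kernel the finite group of components of the fibre of $(\pi_*T)^W$. It is discrete, and it does not change when one algebraically closed field of definition is replaced by a larger one.
\end{proof}

Let $\cH$ be the stack of triples $(\hbar,E,\nabla)$, where $E$ has type $\gamma$ and $H^1(C,\ad E\otimes M)=0$. It is an affine bundle over the product of $\bA^1$ with an open substack of the stack of $G$-bundles. So $\cH$ is smooth over $\bA^1$, with irreducible fibres $\cH_\hbar$ of dimension $\delta\dim G$.

Moreover, $\cH_\hbar$ is dense in the stack of all $\hbar$-connections of type $\gamma$. For $D\neq0$ this is proved in \cite[\S5]{Ar}. For $D=0$ it follows in the same way from \cite[Proposition 2.1.2]{BD2}. In particular, the generic point of $\cH_0$ is the generic point of the component of type $\gamma$ in the generic Hitchin fibre.

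\subsection{The local equations}\label{sec_local}
Wherever the $\varphi_i$ are invertible, a unique $B$-valued gauge transformation brings an $\hbar$-oper to the \emph{canonical form}
$$\hbar\partial+f+\sum_kv_ke_k.$$
This holds over any base, including at $\hbar=0$, see \cite{DS,BD1}. Under a change of coordinate with vanishing Schwarzian derivative, $v_k$ transforms as a differential of order $d_k$.

Take $\hbar=1$ and $\partial=\partial_t$, and expand $v_k=\sum_nv_{k,n}t^n$. We give $v_{k,n}$ the weight $d_k+n$. For a dominant coweight $\lambda$, define constants $c_k=c_k(\lambda)$ by requiring that $f-\rho+\sum c_ke_k$ be conjugate to $-\lambda-\rho$. Evaluating $F_1$ gives
\begin{equation}\label{eq:c1}
2c_1=(\lambda,\lambda+2\rho).
\end{equation}
By \cite[\S2.9]{FG}, see also \cite[\S2]{FFR}, a canonical form on the punctured disc comes from an oper of type $\lambda$ on the disc if and only if
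\begin{equation}\label{eq:local}
v_k=c_kt^{-d_k}+\sum_{n>-d_k}v_{k,n}t^n\quad\text{and}\quad P^\lambda_\alpha(v_{k,n})=0\ \text{ for all }\alpha\in\Phi^+.
\end{equation}
Here $P_\alpha^\lambda$ is a homogeneous polynomial of weight $\alpha(\lambda+\rho)$. The oper on the disc is then unique.

We write $p_{k,n}:=v_{k,-n}$, for $0<n<d_k$, for the free polar coefficients. For $\chi\in\bC^r$, let $Y^\lambda_\chi$ be the scheme of those $p=(p_{k,n})$ which satisfy \eqref{eq:local} with $v_{k,0}=\chi_k$ and with $v_{k,n}=0$ for $n>0$.

\begin{thm}[{\cite[Theorems 1 and A]{FFR}}]\label{thm_ffr}
The scheme $Y_0^\lambda$ is supported at the origin. For general $\chi$, the scheme $Y^\lambda_\chi$ has exactly $\dim V_\lambda$ points.
\end{thm}

The weights of the variables $p_{k,n}$ are the heights $\alpha(\rho)$ of the positive roots. By the first assertion, the polynomials $P_\alpha^\lambda(p,0)$ form a regular sequence. Consequently, over any $\bC$-algebra, a system of equations in $p$ with these top-weight terms defines a free algebra of rank
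\begin{equation}\label{eq:bezout}
\prod_{\alpha\in\Phi^+}\frac{\alpha(\lambda+\rho)}{\alpha(\rho)}=\dim V_\lambda.
\end{equation}
The second assertion then says that $Y_\chi^\lambda$ is reduced for general $\chi$.

Suppose that $\wt\chi:=f+\sum\chi_ke_k$ is regular semisimple, and let $p\in Y_\chi^\lambda$. We define $\mu(p)$ to be the projection of $\sum_kp_{k,1}e_k$ to the centralizer of $\wt\chi$, along $[\fg,\wt\chi]$. Equivalently, it is the element of the centralizer such that
\begin{equation}\label{eq:mu}
dF_k|_{\wt\chi}\bigl(\mu(p)\bigr)=p_{k,1}\qquad\text{for }k=1,\ldots,r.
\end{equation}

\subsection{The limit of an oper}\label{sec_limit}
Since $H^1(C,M^2)=0$, there is a $PGL_2$-oper on $C$ with poles bounded by $D$ and no apparent singularities. The Rees construction and the principal embedding turn it into a family $(E_\hbar,\nabla_\hbar)$ of $\hbar$-opers for $G$. At $\hbar=0$ this is the Hitchin section over $0$. Away from $D$, its canonical form is $\hbar\partial_t+f+\hbar^2s(t)e_1$, with $s$ regular.

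By the existence and uniqueness of canonical forms, every $\hbar$-oper with invertible $\varphi_i$ is uniquely isomorphic to $(E_\hbar,\nabla_\hbar+v)$ for a section $v$ of $\bigoplus M^{d_k}$. This applies to any open subset of any family $C\times\Spec R$.

Fix a nonconstant rational function $t$ on $C$. We let $x=(x_1,\ldots,x_N)$ vary in a small Zariski open set $C^\circ\subset C^N$, over which the $x_j$ are distinct points of $C\setminus D$ and $t_j:=t-t(x_j)$ is a coordinate at $x_j$. As $M^{d_k}$ is nonspecial, after shrinking $C^\circ$ we can choose sections $\sigma^j_{k,n}$ of $M^{d_k}(nx_j)$ with polar part $t_j^{-n}dt^{d_k}$, depending algebraically on $x$. For $b\in A$, put
\begin{equation}\label{eq:v}
v_k=b_k+\sum_{j=1}^N\Bigl(\hbar^{d_k}c_k(\lambda_j)\,\sigma^j_{k,d_k}+\sum_{0<n<d_k}\hbar^np^j_{k,n}\,\sigma^j_{k,n}\Bigr).
\end{equation}

When $\hbar\neq0$, the coordinate $t_j/\hbar$ turns $\hbar\partial_t$ into an ordinary derivative. In this coordinate, the free polar coefficients of $\nabla_\hbar+v$ at $x_j$ are the $p^j_{k,n}$. Its regular coefficients are $\hbar^nv^j_{k,n}$, where $v^j_{k,n}$ denote the regular coefficients in the coordinate $t_j$. Let $X$ be the scheme of tuples $(\hbar,b,x,p^1,\ldots,p^N)$ satisfying
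\begin{equation}\label{eq:X}
P_\alpha^{\lambda_j}\bigl(p^j,\hbar^nv^j_{k,n}\bigr)=0\qquad\text{for all }j\text{ and }\alpha.
\end{equation}
For $\hbar\neq0$, its points are precisely the $\hbar$-opers of type $\lambda_j$ at $x_j$ and of type $0$ elsewhere, with $x\in C^\circ$.

The coefficient $v^j_{k,n}$ is an affine function of variables $p^{j'}_{k,n'}$ of weight less than $d_k$. It occupies a slot of weight at least $d_k$. Hence the top-weight term of \eqref{eq:X} is $P_\alpha^{\lambda_j}(p^j,0)$, and by \eqref{eq:bezout},
$$X\longrightarrow\bA^1\times A\times C^\circ\quad\text{is finite and flat.}$$
Its fibre over $(0,b,x)$ is $\prod_jY^{\lambda_j}_{b(x_j)}$, where we trivialize $M$ by $dt$. For general $(b,x)$, each $b(x_j)$ is general in $\bC^r$, so this fibre is reduced. Therefore $X$ is smooth over $\bA^1$ at the generic points of its fibre $X_0$ over $\hbar=0$.

Let $R$ be the local ring of $X$ at one of these points. It is a discrete valuation ring with uniformizer $\hbar$. On $C_R$ we have the $\hbar$-connection $(E_\hbar,\nabla_\hbar+v)$ away from the sections $x_j$. On the generic fibre it extends across the $x_j$, as the connection underlying an oper of type $\lambda_j$. We thus have a $G$-bundle with $\hbar$-connection on the complement of finitely many closed points in a regular two-dimensional scheme. The bundle extends uniquely to $C_R$ by \cite[Th\'eor\`eme 6.13]{CS}, and the $\hbar$-connection extends by normality.

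Spreading out, we obtain a family of $\hbar$-connections of type $\gamma$ over an open set $X'\subseteq X$ which is smooth over $\bA^1$ and contains the generic points of $X_0$.

\begin{lem}\label{lem_limit}
At a generic point of $X_0$, each $\mu(p^j)$ is a cocharacter of the torus $J_{x_j}$. The Higgs bundle at this point is obtained from the Hitchin section over $b$ by the modifications by $\mu(p^j)$ at $x_j$, for $j=1,\ldots,N$.
\end{lem}

\begin{proof}
Away from the $x_j$ the Higgs bundle is the Hitchin section, because $v\equiv b$ modulo $\hbar$. Fix $j$ and abbreviate $t_j$ to $t$. We work over $\Omega[[t,\hbar]]$, where $\Omega$ is an algebraic closure of the residue field of $R$.

Put $\wt p:=\sum_kp^j_{k,1}e_k$. Modulo $\hbar^2$, the canonical form is
$$\hbar\partial_t+a_0+\hbar\bigl(a_1+\wt p/t\bigr).$$
In a trivialization of the extended bundle, the same $\hbar$-connection is $\hbar\partial_t+a_0'+\hbar a_1'$. All of $a_0,a_1,a_0',a_1'$ lie in $\fg[[t]]$.

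The elements $a_0$ and $a_0'$ have the same characteristic, which is regular semisimple at $t=0$. After gauge transformations in $G(\Omega[[t]])$, we may assume that both are equal to one regular element $y\in\fh[[t]]$. This replaces $\wt p$ by $\Ad(k(t))\wt p$ for some $k(t)\in G(\Omega[[t]])$, and it leaves $a_1$ and $a_1'$ regular.

The two forms are related by a gauge transformation $h_0\exp(\hbar\xi)$ with coefficients in $\Omega(\!(t)\!)$. Since $h_0$ centralizes $y$, it lies in $T\bigl(\Omega(\!(t)\!)\bigr)$. Its valuation is the cocharacter by which the Hitchin section is modified. The bracket $[\xi,y]$ has no component in $\fh$, so comparing the $\fh$-components of the coefficients of $\hbar$ gives
$$(a_1')_\fh=\bigl(a_1+\Ad(k(t))\wt p/t\bigr)_\fh-(\partial_th_0)h_0^{-1}.$$
Taking residues, we find that the valuation of $h_0$ is $\bigl(\Ad(k(0))\wt p\bigr)_\fh$. This is the conjugate of $\mu(p^j)$ by $k(0)$.
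\end{proof}

Let $\lambda$ be one of the $\lambda_j$, let $y\in\fh$ be general, and put $\chi_k=F_k(y)$. Conjugating $\wt\chi$ to $y$, we view each $\mu(p)$ as an element of $\fh$. By Lemma \ref{lem_limit} it lies in $\Lambda$, so it is locally constant in $y$. The multiplicity
$$m_\lambda(\mu):=\#\bigl\{p\in Y_\chi^\lambda:\mu(p)=\mu\bigr\}$$
is therefore independent of the general point $y$. Replacing $y$ by $wy$ shows that $m_\lambda$ is $W$-invariant.

\subsection{The degeneration formula}

\begin{prop}\label{prop_degen}
For general $b\in A$,
$$L(\lambda_1,\ldots,\lambda_N)=\sum_{\mu_1,\ldots,\mu_N\in\Lambda}\ \prod_{j=1}^N\frac{m_{\lambda_j}(\mu_j)}{|W|}\cdot\deg\bigl(a_{\mu_1}+\cdots+a_{\mu_N}\colon\wt C^N\to P\bigr).$$
Here the degree is taken over the component of $P$ containing the image, and it is zero if the map is not dominant.
\end{prop}

\begin{proof}
The generic point of $\cH_0$ has no automorphisms, so $\cH$ is a Deligne--Mumford stack near it. Let $R$ be the strict henselization of $\cH$ at that point. It is a discrete valuation ring with uniformizer $\hbar$ and algebraically closed residue field $\Omega$, and it carries a family $(E,\nabla)$. We write $K$ for its fraction field and $\eta$ for the Higgs bundle over $\Omega$.

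Multiplication by $\hbar\neq0$ identifies connections with $\hbar$-connections and preserves oper structures. The tuples $(x,E_B)$ of the given types form a family of finite type. Hence $L(\lambda_1,\ldots,\lambda_N)$ is the number of such tuples on $(E,\nabla)_{\overline K}$.

Let $Z$ be the separated $R$-scheme of points of $X'$ together with an isomorphism between the associated $\hbar$-connection and $(E,\nabla)$. Both $X'$ and $\cH$ are smooth over $\bA^1$, of relative dimension $\dim A+N$. Thus only generic points of $X_0$ can map to $\eta$, and the map to $\cH$ is \'etale at those which do. By Hensel's lemma, every $\Omega$-point of $Z$ lifts uniquely to an $R$-point, and so gives a tuple $(x,E_B)$ over $K$. Distinct $\Omega$-points give distinct tuples, by the uniqueness of the canonical form.

We claim that every tuple $(x,E_B)$ over $\overline K$ arises in this way. It is defined over the fraction field of a finite extension $R'$ of $R$, which is again a discrete valuation ring with residue field $\Omega$. The $x_j$ extend to sections of $C_{R'}$, with special points $\overline x_j$. The reduction $E_B$ extends outside finitely many closed points.

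No $\varphi_i$ vanishes on the special fibre. Otherwise the Higgs field of $\eta$ would generically lie in a proper parabolic subalgebra, and its cameral cover would be disconnected. So the $\varphi_i$ are invertible outside the sections $x_j$ and finitely many closed points, and there we have
\begin{equation}\label{eq:iso}
(E,\nabla)\cong(E_\hbar,\nabla_\hbar+v).
\end{equation}
By normality, both $v$ and this isomorphism extend to the whole complement of the sections $x_j$. Thus $\eta$ is isomorphic to the Hitchin section away from the $\overline x_j$, and the reduction of $v$ is the characteristic $\overline b$ of $\eta$.

Being generic, $\eta$ is not defined over a field of transcendence degree less than $\dim A+N$. By Lemma \ref{lem_field}, the point $(\overline b,\overline x)$ is therefore generic in $A\times C^N$. In particular, $x\in C^\circ(R')$.

Now write $v$ in the form \eqref{eq:v}. Since $v$ has no pole along the special fibre, its polar coefficients lie in $R'$, and hence $b\in A(R')$. The finiteness of $X$ then forces the $p^j_{k,n}$ to lie in $R'$. It follows that $b$ reduces to $\overline b$. We have obtained an $R'$-point of $X$ which specializes to a generic point of $X_0$, and so lies in $X'$.

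The associated family is isomorphic to $(E,\nabla)$ on the generic fibre, and compatibly so away from the $x_j$, by \eqref{eq:iso}. By normality this isomorphism extends to $C_{R'}$. This gives an $R'$-point of $Z$, which must be the Hensel lift of its special point. The claim follows.

It remains to count the $\Omega$-points of $Z$. As $\eta$ has no automorphisms, Lemma \ref{lem_limit} identifies them with the tuples $(x_j,p^j)_j$ for which the modifications by $\mu(p^j)$ at $x_j$ carry the Hitchin section to $\eta$. Each $x_j$ has $|W|$ lifts to $\wt C$. Given such a lift, there are $m_{\lambda_j}(\mu)$ choices of $p^j$ with $\mu(p^j)=\mu$. Since $\eta$ is generic in its component of $P$, the formula follows.
\end{proof}

\section{Counting modifications of the Hitchin section}\label{sec_count}

We now evaluate the sum in Proposition \ref{prop_degen}. All the curves $a_\mu(\wt C)$ turn out to have proportional homology classes, the factor of proportionality being $(\mu,\mu)$. Two computations are therefore needed: the second moment of $m_\lambda$, and the discriminant of the intersection form on $\Gamma$.

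\subsection{The second moment}

\begin{lem}\label{lem_moment}
We have $\sum_\mu m_\lambda(\mu)(\mu,\mu)=r\cdot I(\lambda)$.
\end{lem}

\begin{proof}
Since $m_\lambda$ is $W$-invariant and $W$ acts irreducibly on $\fh$, there is a constant $\kappa$ such that
\begin{equation}\label{eq:kappa}
\sum_\mu m_\lambda(\mu)\,(\mu,y')\,\mu=\kappa y'\qquad\text{for all }y'\in\fh.
\end{equation}
Taking traces, we see that it suffices to prove $\kappa=I(\lambda)$.

Let $\mathcal Y$ be the scheme defined by \eqref{eq:local} in the variables $v_{k,n}$ with $-d_k<n\leq n_0$. Here $n_0$ is so large that no other variables occur in the equations. By \eqref{eq:bezout}, $\mathcal Y$ is finite and flat of degree $\dim V_\lambda$ over the space $\mathcal B$ of regular coefficients. By Theorem \ref{thm_ffr}, it is \'etale over a general point of the subspace
$$\mathcal B_0:=\{v_{k,n}=0\text{ for }n>0\}.$$
Near such a point, $\mathcal Y$ is a union of $\dim V_\lambda$ sheets. On each sheet the $p_{k,n}$ are holomorphic functions on $\mathcal B$.

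The changes of coordinate $t\mapsto t/(1-\epsilon t)$ preserve the type of an oper and have zero Schwarzian derivative. Their infinitesimal generator acts by $v_k\mapsto t^2v_k'+2d_ktv_k$. Hence the vector field $\xi$ given by
$$\xi(v_{k,n})=(n-1+2d_k)\,v_{k,n-1},\qquad\text{where }v_{k,-d_k}=c_k,$$
is tangent to every sheet. We apply it to $H:=p_{1,1}$, for which $\xi(H)=2c_1$. On each sheet we obtain
\begin{equation}\label{eq:ward}
2c_1=\sum_k(2d_k-1)\,p_{k,1}\frac{\partial H}{\partial v_{k,0}}+\sum_k\sum_{n\geq1}(n-1+2d_k)\,v_{k,n-1}\frac{\partial H}{\partial v_{k,n}}.
\end{equation}

The sum of $H$ over all the sheets is a polynomial on $\mathcal B$, homogeneous of weight $1$. It vanishes, because all coordinates on $\mathcal B$ have weight at least $2$. The last term in \eqref{eq:ward} thus disappears upon summing over the sheets.

We now restrict to $\mathcal B_0$, where $v_{k,0}=F_k(y)$ for a local parameter $y\in\fh$. Let $y_k:=\partial y/\partial v_{k,0}$, so that $dF_k(y_k)=1$. On a sheet with $\mu(p)=\mu$, equation \eqref{eq:mu} gives $p_{k,1}=dF_k(\mu)$. In particular $H=(\mu,y)$, and so $\partial H/\partial v_{k,0}=(\mu,y_k)$. Summing \eqref{eq:ward} and using \eqref{eq:kappa}, we find
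$$2c_1\dim V_\lambda=\sum_k(2d_k-1)\sum_\mu m_\lambda(\mu)\,dF_k(\mu)\,(\mu,y_k)=\kappa\sum_k(2d_k-1)=\kappa\dim\fg.$$
By \eqref{eq:c1}, this says that $\kappa=I(\lambda)$.
\end{proof}

\subsection{The lattice of the Hitchin fibre}
The cup product and the invariant form on $\Lambda$ define an alternating form $\theta$ on $\Gamma=H^1(C,j_*\Lambda)$.

\begin{lem}\label{lem_disc}
The determinant of $\theta$ on $\Gamma$ equals $\bigl(z^g\ell^{N'}\bigr)^{-2}$.
\end{lem}

\begin{proof}
Set $\epsilon_\alpha:=(\alpha^\vee,\alpha^\vee)/2$, and let $\Delta$ be the discriminant of $\Lambda$. We show that
\begin{equation}\label{eq:det}
\det\theta=\Delta^{2g-2}\,z^{-2}\prod_{\alpha\in\Phi}\epsilon_\alpha^{\delta}.
\end{equation}
Both sides are homogeneous of degree $2N$ in the invariant form. We may therefore rescale the form so that it maps $\Lambda$ into the root lattice $Q=\Hom(\Lambda,\bZ)$. This map has index $\Delta$ and sends $\alpha^\vee$ to $\epsilon_\alpha\alpha$.

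Every root is primitive in $Q$, so $(s_\alpha-1)\Lambda=\bZ\alpha^\vee$. Restriction to small circles around the branch points gives a map between two exact sequences:
\begin{gather*}
0\longrightarrow\Gamma\longrightarrow H^1(U,\Lambda)\longrightarrow\bigoplus_x\Lambda/\bZ\alpha_x^\vee\longrightarrow\Lambda/Q^\vee\longrightarrow0,\\
0\longrightarrow\Gamma'\longrightarrow H^1(U,Q)\longrightarrow\bigoplus_xQ/\bZ\alpha_x\longrightarrow0.
\end{gather*}
The first is the Leray sequence of $j$, and the second defines $\Gamma'$. The second is exact on the right because the cokernel is the quotient of the coinvariants $Q_W$ by the classes of the $\alpha_x$, and every root is conjugate to some $\alpha_x$.

For a homomorphism with finite kernel and cokernel, call $|\mathrm{coker}|/|\ker|$ its \emph{index}. The index is multiplicative in exact sequences and under composition. As $U$ is homotopic to a graph and neither local system has sections, the map $H^1(U,\Lambda)\to H^1(U,Q)$ has index $\Delta^{-\chi(U)}$. The map at $x$ has index $\Delta/\epsilon_{\alpha_x}$, and $\Lambda/Q^\vee\to0$ has index $1/z$. Hence $\Gamma\to\Gamma'$ has index
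$$\Delta^{2g-2}\,z^{-1}\prod_x\epsilon_{\alpha_x}=\Delta^{2g-2}\,z^{-1}\prod_{\alpha\in\Phi}\epsilon_\alpha^\delta.$$

By Poincar\'e duality, $H^1(U,Q)$ modulo torsion is dual to $H^1_c(U,\Lambda)$. The lattice $\Gamma$ is the quotient of $H^1_c(U,\Lambda)$ by the local invariants at the branch points. A class annihilates these invariants precisely when its restrictions to the small circles are torsion, that is, when it lies in $\Gamma'$. Thus $\Gamma'$ modulo torsion is $\Hom(\Gamma,\bZ)$.

The torsion of $\Gamma'$ is that of $H^1(U,Q)$, namely $(Q_\bQ/Q)^W$. By the primitivity of the roots, this is the weight lattice modulo $Q$, which has order $z$. Dividing the index above by $z$ gives \eqref{eq:det}.

In our normalization, $\epsilon_\alpha=1/\ell$ for long roots and $\epsilon_\alpha=1$ for short roots. The coroot lattice has discriminant $z\prod_i\epsilon_{\alpha_i}$, so that $\Delta=z^{-1}\prod_i\epsilon_{\alpha_i}$. Substituting in \eqref{eq:det} finishes the proof.
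\end{proof}

We denote by $\theta^\vee\in\bigwedge^2\Gamma_\bR$ the form dual to $\theta$. We view it as a real homology class of degree $2$ on any component of $P$.

\begin{lem}\label{lem_class}
Up to a sign independent of $\mu$, we have
$$(a_\mu)_*[\wt C]=\frac{|W|\,(\mu,\mu)}{r}\,\theta^\vee.$$
\end{lem}

\begin{proof}
The effect of $a_\mu$ on first homology is computed as for the classical Abel--Jacobi map. For nearby points $x,x'\in U$, the difference of the two torsors is glued by $\mu\bigl((t-t(x'))/(t-t(x))\bigr)$. The logarithm of this function jumps by $\mu$ across the path from $x$ to $x'$. By \eqref{eq:exp}, a loop $c$ in $\pi^{-1}(U)$ is therefore sent, up to sign, to the Poincar\'e dual in $\Gamma$ of the twisted cycle $\pi_*(c\otimes\mu)$.

We identify the dual of $\Gamma_\bR$ with $\bigl(H^1(\wt C,\bR)\otimes\Lambda_\bR^*\bigr)^W$. Then $a_\mu^*\omega=\pm\langle\omega,\mu\rangle$, and
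$$\theta^\vee(\omega,\omega')=\pm\frac1{|W|}\int_{\wt C}(\omega\wedge\omega'),$$
where the coefficients are paired by the dual invariant form. The integral of $\langle\omega,\mu\rangle\wedge\langle\omega',\mu\rangle$ does not change when $\mu$ is replaced by $w\mu$. The average of $w\mu\otimes w\mu$ over $W$ is $(\mu,\mu)/r$ times the dual invariant form. Hence
$$\int_{\wt C}a_\mu^*(\omega\wedge\omega')=\frac{(\mu,\mu)}{r}\int_{\wt C}(\omega\wedge\omega'),$$
as claimed.
\end{proof}

\subsection{Proof of Theorems \ref{thm_linear} and \ref{thm_main}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The pushforward of $[\wt C^N]$ under $a_{\mu_1}+\cdots+a_{\mu_N}$ is the Pontryagin product of the classes $(a_{\mu_j})_*[\wt C]$, that is, their exterior product in $\bigwedge^{2N}\Gamma_\bR$. The $N$-th exterior power of $\theta^\vee$ is $\pm N!/\sqrt{\det\theta}$ times the fundamental class. The degree of a holomorphic map is nonnegative, so Lemmas \ref{lem_disc} and \ref{lem_class} give
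$$\deg\bigl(a_{\mu_1}+\cdots+a_{\mu_N}\bigr)=N!\,z^g\ell^{N'}\prod_{j=1}^N\frac{|W|\,(\mu_j,\mu_j)}{r}.$$
The sum in Proposition \ref{prop_degen} now factors. By Lemma \ref{lem_moment},
$$L(\lambda_1,\ldots,\lambda_N)=N!\,z^g\ell^{N'}\prod_{j=1}^N\Bigl(\frac1r\sum_\mu m_{\lambda_j}(\mu)(\mu,\mu)\Bigr)=N!\,z^g\ell^{N'}\prod_{j=1}^NI(\lambda_j).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_linear}]
Take $G=PGL_{r+1}$ and $D=0$, so that $z=r+1$ and $\ell=1$. An equivariant map to $\bP^r$ is a line subbundle of the flat bundle associated to $\varrho$. It is nondegenerate when $\varrho$ is irreducible. Its osculating flag is an oper structure, and every oper structure is the osculating flag of its first step.

The vanishing sequence $a$ corresponds to the type $\lambda$ with $\alpha_i(\lambda+\rho)=a_i-a_{i-1}$. The class of $\lambda$ in $\bZ/(r+1)$ is the weight of $a$, up to sign, and $(2g-2)\rho\in Q^\vee$. Our hypothesis thus says that $\gamma=0$. Under the Riemann--Hilbert correspondence, the general connections of this type make up the complement of a proper analytic subset. Finally, $I(\lambda)=I(a)$ by the Weyl dimension formula and the identity $(\lambda+\rho,\lambda+\rho)=\frac1{r+1}\sum_{i<k}(a_k-a_i)^2$.
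\end{proof}

\section{Explicit values}\label{sec_values}

Suppose that $D=0$ and that all the $\lambda_j$ are equal to one coweight $\lambda$. The number of oper structures, with the singular points left unlabelled, is then $L/N!$. For the standard choices of $V_\lambda$, Theorem \ref{thm_main} gives the following values.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & $\dim V_\lambda$ & $I(\lambda)$ & $L/N!$\\
\hline
$A_r$ & $r+1$ & $1$ & $(r+1)^g$\\
$B_r$ & $2r$ & $1$ & $2^{g+(r-1)(2r+1)(g-1)}$\\
$C_r$ & $2r+1$ & $2$ & $2^{g+(r+1)(2r+1)(g-1)}$\\
$D_r$ & $2r$ & $2$ & $4^g\cdot2^{r(2r-1)(g-1)}$\\
$E_6$ & $27$ & $6$ & $3^g\cdot6^{78(g-1)}$\\
$E_7$ & $56$ & $12$ & $2^g\cdot12^{133(g-1)}$\\
$E_8$ & $248$ & $60$ & $60^{248(g-1)}$\\
$F_4$ & $26$ & $6$ & $2^{26(g-1)}\cdot6^{52(g-1)}$\\
$G_2$ & $7$ & $2$ & $3^{7(g-1)}\cdot2^{14(g-1)}$\\
\hline
\end{tabular}
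\end{center}

The first row is the count of maximal line subbundles. The Dynkin indices can be seen directly in two cases on $\bP^1$ with $N=1$, which provide a check on the formula. In both, the bundle is trivial, the reduction $E_B$ is constant, and the connection matrix $a(t)$ is a polynomial of degree $\delta$.

First take $G=PGL_2$ and $\deg D=4$, which is the setting of the sixth Painlev\'e equation, and ask for one apparent singularity of local degree $3$. For a line $l\subset\bC^2$, the function $\varphi_1=\det(l,a(t)l)$ is quadratic both in $t$ and in $l$. It has a double root in $t$ for $4$ values of $l$, in agreement with $(3^3-3)/6=4$.

Next take $G=PGL_3$, $\deg D=3$ and $\lambda=\rho$. Here $a(t)=a_0+ta_1$, and the flags satisfying \eqref{eq:oper} are parametrized by the plane cubic $\det(l,a_0l,a_1l)=0$. The zero of $\varphi_1$ and the zero of $\varphi_2$ define two maps of degree $3$ from this cubic to $\bP^1$. They have $3+3=6$ coincidences, and $6$ is the Dynkin index of the adjoint representation of $\mathfrak{sl}_3$.

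\section{A variant with assigned singular points}\label{sec_variants}

\begin{proof}[Proof of Theorem \ref{thm_fixed}]
Choose the function $t$ of \S\ref{sec_limit} so that $t-t(q_i)$ is a coordinate at each $q_i$, and shrink $C^\circ$ so that the $x_j$ avoid the $q_i$. Add to \eqref{eq:v} polar terms of the same shape at the $q_i$, and add to \eqref{eq:X} the corresponding equations $P^{\nu_i}_\alpha$. The same comparison of weights shows that $X$ is finite and flat over $\bA^1\times A\times C^\circ$. Its fibre over $(0,b,x)$ is now
$$\prod_jY^{\lambda_j}_{b(x_j)}\times\prod_iY^{\nu_i}_{b(q_i)}.$$

The bundles $M^{d_k}$ are globally generated, so $b(q_i)$ is general in $\bC^r$ when $b$ is general. The fibre is therefore reduced, and Lemma \ref{lem_limit} applies at the $q_i$ as well as at the $x_j$. In the proof of Proposition \ref{prop_degen}, we use Lemma \ref{lem_field} for the set consisting of the $\overline x_j$ and the $q_i$. As the $q_i$ are defined over $\bC$, we conclude as before that $(\overline b,\overline x)$ is generic, and the rest of that proof is unchanged.

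For each of the $\prod_i\dim V_{\nu_i}$ points of $\prod_iY^{\nu_i}_{b(q_i)}$, the modifications at the $q_i$ translate all the maps $a_{\mu_1}+\cdots+a_{\mu_N}$ by one element of $P$. This does not affect their degrees. Each such point therefore contributes $L(\lambda_1,\ldots,\lambda_N)$.
\end{proof}

\begin{thebibliography}{DDX}

\bibitem[Ar]{Ar} D. Arinkin, \emph{Irreducible connections admit generic oper structures}, arXiv:1602.08989.

\bibitem[BD1]{BD1} A. Beilinson and V. Drinfeld, \emph{Opers}, arXiv:math/0501398.

\bibitem[BD2]{BD2} A. Beilinson and V. Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[CX]{CX} D. Choi and S. Xu, \emph{Geometric separation of variables for Hodge moduli}, arXiv:2612.40665.

\bibitem[CS]{CS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. \textbf{244} (1979).

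\bibitem[DDX]{DDX} P. Dimakis, D. Dinh and S. Xu, \emph{Lagrangian correspondences for moduli spaces of Higgs bundles and holomorphic connections}, arXiv:2604.14127.

\bibitem[DT]{DT} D. Dinh and J. Teschner, \emph{Classical limit of the geometric Langlands correspondence for $SL(2,\bC)$}, arXiv:2312.13393.

\bibitem[DG]{DG} R. Donagi and D. Gaitsgory, \emph{The gerbe of Higgs bundles}, Transform. Groups \textbf{7} (2002).

\bibitem[DP]{DP} R. Donagi and T. Pantev, \emph{Langlands duality for Hitchin systems}, Invent. Math. \textbf{189} (2012).

\bibitem[DS]{DS} V. Drinfeld and V. Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985).

\bibitem[DM]{DM} B. Dubrovin and M. Mazzocco, \emph{Canonical structure and symmetries of the Schlesinger equations}, Comm. Math. Phys. \textbf{271} (2007).

\bibitem[ET]{ET} A. Eremenko and V. Tarasov, \emph{Fuchsian equations with three non-apparent singularities}, SIGMA \textbf{14} (2018).

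\bibitem[Fa]{Fa} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993).

\bibitem[FT]{FT} G. Farkas and N. Tarasca, \emph{Pointed Castelnuovo numbers}, Math. Res. Lett. \textbf{23} (2016).

\bibitem[FFR]{FFR} B. Feigin, E. Frenkel and L. Rybnikov, \emph{Opers with irregular singularity and spectra of the shift of argument subalgebra}, Duke Math. J. \textbf{155} (2010); numbering as in arXiv:0712.1183.

\bibitem[FG]{FG} E. Frenkel and D. Gaitsgory, \emph{Local geometric Langlands correspondence and affine Kac--Moody algebras}, in: Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006.

\bibitem[HH]{HH} T. Hausel and N. Hitchin, \emph{Very stable Higgs bundles, equivariant multiplicity and mirror symmetry}, Invent. Math. \textbf{228} (2022).

\bibitem[LP]{LP} H. Lange and C. Pauly, \emph{Polarizations of Prym varieties for Weyl groups via abelianization}, J. Eur. Math. Soc. \textbf{11} (2009).

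\bibitem[Li]{Li} C. Lian, \emph{Enumerating pencils with moving ramification on curves}, J. Algebraic Geom. \textbf{32} (2023).

\bibitem[Ng]{Ng} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES \textbf{111} (2010).

\bibitem[Oh]{Oh} M. Ohtsuki, \emph{On the number of apparent singularities of a linear differential equation}, Tokyo J. Math. \textbf{5} (1982).

\bibitem[OT]{OT} C. Okonek and A. Teleman, \emph{Gauge theoretical equivariant Gromov--Witten invariants and the full Seiberg--Witten invariants of ruled surfaces}, Comm. Math. Phys. \textbf{227} (2002).

\bibitem[Ox]{Ox} W. Oxbury, \emph{Varieties of maximal line subbundles}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000).

\bibitem[Po]{Po} H. Poincar\'e, \emph{Sur les groupes des \'equations lin\'eaires}, Acta Math. \textbf{4} (1884).

\end{thebibliography}

\end{document}
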